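\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{yulemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\der}{{\rm der}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of Hakim's Theorem on\\ Tame Supercuspidal Representations}
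\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Hakim's version of Yu's construction of tame
supercuspidal representations. Irreducibility is reduced to the vanishing of
one Jacquet module. No intertwining theorem, character formula or depth zero
classification is assumed.
\end{abstract}

\tableofcontents
\parskip=.1in

\section{Introduction}

This paper gives a short proof of the main theorem of Hakim's article
\cite[Theorem 2.8.1]{Hak}. The theorem starts from a ``permissible''
representation $\rho$ of the stabilizer $H_x$ of a vertex in a twisted Levi
subgroup $H$ of a $p$-adic group $G$. It attaches to $\rho$ a canonical
representation $\kappa$ of a larger group $K$, and asserts that $\kappa$ induces
an irreducible supercuspidal representation of $G$. All of Yu's representations
\cite{Yu} arise in this way.

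Hakim's proof of irreducibility, like Yu's, passes through Proposition 14.1 and
Theorem 14.2 of \cite{Yu}. Spice noticed that these rest on a misprint in
\cite{Ger}. Fintzen \cite{Fin} gave a counterexample to both, along with a new
proof that Yu's representations are irreducible. The two statements become true
after a quadratic twist \cite{FKS}, and the twisted construction has since been
approached directly by Takaya \cite{Tak} and by Fintzen and Kaletha \cite{FK}.

The shortest route to Hakim's theorem known to us combines his construction of
$\kappa$ with Fintzen's argument. It draws on five further results:
\begin{itemize}
\item Yu's theorem on the intertwining of generic characters
\cite[Theorem 9.4]{Yu};
\item Yu's theory of special isomorphisms \cite[\S\S10--11]{Yu};
\item G\'erardin's description of the Weil representation on an arbitrary maximal
parabolic subgroup \cite[Theorem 2.4(b)]{Ger};
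\item Howe's determination of the support of the Heisenberg--Weil character
\cite{How1};
\item the Moy--Prasad classification of depth zero supercuspidal representations
\cite[Proposition 6.8]{MP}.
\end{itemize}
None of these is used as an input here, and neither is any lemma of \cite{Hak}.
We assume standard properties of filtration subgroups and compact induction, and
the Schr\"odinger model. These are listed in \S\ref{sec:facts}.

The main simplification is to work with a parabolic subgroup of $G$ itself, in
place of parabolic subgroups of finite reductive and symplectic groups. Suppose
$h\in H$ intertwines $\kappa$ and moves $x$, and let $N$ be the unipotent radical
determined by the direction from $x$ to $hx$. Then $H_x\cap N$, and the
intersections of $N$ with the other factors of $K$, are conjugated by $h^{-1}$
into groups on which $\kappa$ is trivial by definition. So they fix a vector. A
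calculation in the Schr\"odinger model transfers this vector to $\rho$, and
integration over $H\cap N$ then contradicts the supercuspidality of
$\ind_{H_x}^H\rho$.

The other steps are also short. Hakim's condition on the support of the character
of $\kappa$ follows from his condition on $\kappa|K_+$, so the comparison with Yu's
construction needs no character computation. The special isomorphism is a single
formula. The reduction from $G$ to $H$ takes about a page, because we may work with
a regular semisimple element and avoid Jordan decompositions.

Much of the argument is adapted from earlier work. The plan of first reducing to
$H$ is Yu's, and Lemma \ref{descent} is the part of his Theorem 9.4 that we need.
Its proof uses the approximation method of Adler \cite{Adl} and Yu. The idea of
contradicting cuspidality with a vector fixed by unipotent groups attached to
$hx-x$ is Fintzen's, and \cite{Fin} is the work closest to ours. Fintzen and
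Schwein \cite{FS} already dispense with G\'erardin's theorem, as part of their
treatment of arbitrary residual characteristic. Lemma \ref{special} condenses Yu's
construction, and the trace argument in Lemma \ref{unique} goes back to Howe
\cite{How1}. We also use a factorization of the kind introduced by Howe
\cite{How2} and Kaletha \cite{Kal}. It appears only in the proofs.

The construction and Theorem \ref{main} are stated in \S\ref{sec:construction},
where we also explain why one condition in \cite{Hak} must be read up to
conjugacy. The proofs occupy \S\ref{sec:details}, except for the comparison with
Yu's representations, which is in \S\ref{sec:Yu}.

\section{The construction}\label{sec:construction}

\subsection{The inducing data}\label{sec:data}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with $p$ odd, valuation $v_F$
and maximal ideal $\mathfrak{P}_F$. Fix a character $\psi$ of $F$ that is trivial
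on $\mathfrak{P}_F$ but not on the ring of integers. Boldface letters denote
algebraic groups, the corresponding italic letters their $F$-points, and Gothic
letters their Lie algebras. All filtrations are normalized by $v_F$.

Let $\bG$ be a connected reductive $F$-group. A \emph{twisted Levi subgroup} is an
$F$-subgroup that becomes a Levi subgroup over a tamely ramified extension. Fix
one, $\bH$, with $\bZ_\bH/\bZ_\bG$ anisotropic. The reduced building of $\bH$ then
embeds canonically in that of each twisted Levi subgroup containing $\bH$. Fix a
vertex $x$ of this building, with stabilizer $H_x$. Fix also a maximal $F$-torus
$\bT$ of $\bH$, split over a finite tame Galois extension $E$, whose apartment over
$E$ contains $x$. (Hakim takes $\bT$ elliptic, which we will not need.) For a
closed subgroup $\bM$ of $\bG$ and $t>0$, we write $M_{x,t}=M\cap G_{x,t}$, and we
omit $x$ for subtori of $\bT$.

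\begin{definition}[{\cite[Definition 2.1.1]{Hak}}]
An irreducible smooth complex representation $(\rho,V_\rho)$ of $H_x$ is
{\bf permissible} if:
\begin{itemize}
\item[(P1)] $\ind_{H_x}^H\rho$ is irreducible, and therefore supercuspidal;
\item[(P2)] $H_{x,0+}$ acts on $V_\rho$ by a character $\phi$;
\item[(P3)] $\phi$ is trivial on the image of $H_{{\rm sc},x,0+}$, where
$\bH_{\rm sc}$ is the universal cover of $\bH_\der$;
\item[(P4)] $\phi$ satisfies the genericity condition of \S\ref{sec:recovery}.
\end{itemize}
\end{definition}

When $p$ divides the order of $\pi_1(\bG_\der)$, Hakim's construction is by
definition carried out on a $z$-extension of $\bG$ that splits over $E$. We return
to this in \S\ref{sec:zext}. Until then we assume that $p$ does not divide the order
of $\pi_1(\bG_\der)$. The same is then true for every twisted Levi subgroup, and
(P3) says that $\phi$ is trivial on $H_{\der,x,0+}$ \cite[\S\S3.1, 3.5]{Kal}.

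\subsection{The sequences $\vec r$ and $\vec\bG$}\label{sec:recovery}

Start with $\bG^d=\bG$. Given $\bG^{i+1}\ne\bH$, put
$\bT^i=\bT\cap\bG^{i+1}_\der$ and let $r_i$ be the depth of $\phi|T^i_{0+}$. Let
$\bG^i$ be the largest twisted Levi subgroup containing $\bH$ such that $\phi$ is
trivial on $(T\cap G^i_\der)_{r_i}$. By (P3) and fact (F1) below, one may replace
$\bT$ by $\bH$ in these definitions, so they do not depend on $\bT$.

Condition (P4) presupposes that the recursion produces
$$\bH=\bG^0\subsetneq\cdots\subsetneq\bG^d=\bG,\qquad 0<r_0<\cdots<r_{d-1}.$$
With $\bT^{-1}=\bT\cap\bH_\der$ and $r_{-1}=0$, we then have
\begin{equation}\label{eq:triv}
\phi\,|\,T^i_{r_i+}=1\qquad(-1\le i<d).
\end{equation}
Let $\Phi^i=\Phi(\bG^i,\bT)$, with Weyl group $W(\Phi^i)$. For $0\le i<d$, choose
$X\in\ft^*_{-r_i}$ that \emph{represents} $\phi$ on $T^i_{r_i}$. This means that
$\phi(k)=\psi(X(Y))$ when $k\in T^i_{r_i}$ corresponds to $Y$ under the
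Moy--Prasad isomorphism. Condition (P4) requires, for each such $i$:

\noindent{\bf GE2.} The stabilizer of $X+\ft^*(E)_{(-r_i)+}$ in $W(\Phi^{i+1})$
is $W(\Phi^i)$.

The choice of $X$ is immaterial, since $wY-Y\in\ft^i(E)_{r_i}$ for
$w\in W(\Phi^{i+1})$ and $Y\in\ft(E)_{r_i}$. In \cite{Hak} the role of $X$ is
played by an element of a ``dual coset'' attached to a central torus of $\bG^i$.
We have no need of that normalization.

\subsection{The subgroups $K$ and $K_+$}

For $0\le i<d$, put $s_i=r_i/2$. With Yu's notation, recalled in (F2), let
$$J^{i+1}=(G^i,G^{i+1})_{x,(r_i,s_i)},\qquad
J^{i+1}_+=(G^i,G^{i+1})_{x,(r_i,s_i+)},$$
$$J^{i+1}_{++}=(G^i,G^{i+1})_{x,(r_i+,s_i+)},\qquad
L^{i+1}_+=G^{i+1}_\der\cap J^{i+1}_{++}.$$
Then define
$$K=H_xJ^1\cdots J^d,\qquad K_+=H_{x,0+}L^1_+\cdots L^d_+.$$
In both products each factor normalizes the later ones. The group $K$ is open and
compact modulo the center of $G$. Let $\hat\phi$ be the character of $K_+$ that
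extends $\phi$ and is trivial on every $L^{i+1}_+$. Its existence is part of
Lemma \ref{exist}.

\subsection{The main result}

The $\mathbb{F}_p$-vector space $W_i=J^{i+1}/J^{i+1}_+$, written additively,
carries the $\mu_p$-valued form $\langle u,v\rangle=\hat\phi([u,v])$, where
$[u,v]=uvu^{-1}v^{-1}$. We will see that it is symplectic. (Hakim defines it by a
character $\zeta_i$ that agrees with $\hat\phi$ on these commutators.) Let
$\mathscr{H}_i=W_i\times\mu_p$, with
$$(w,z)(w',z')=(w+w',\,zz'\langle w,w'\rangle^{1/2}).$$
Square roots are taken in $\mu_p$. Let $(\tau_i,V_i)$ be the irreducible
representation of $\mathscr{H}_i$ on which $\mu_p$ acts by the identity character,
and write $\tau_i(w)=\tau_i(w,1)$. The Weil representation of ${\rm Sp}(W_i)$ on
$V_i$ pulls back, via conjugation, to a representation $\omega_i$ of $H_x$. It
satisfies $\omega_i(h)\tau_i(w)\omega_i(h)^{-1}=\tau_i(hw)$.

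\begin{theorem}[Hakim]\label{main}
Let $\rho$ be permissible. There is a representation $\kappa=\kappa(\rho)$ of $K$,
unique up to isomorphism, such that:
\begin{itemize}
\item[\rm(1)] the character of $\kappa$ is supported on the $K$-conjugates of
$H_xK_+$;
\item[\rm(2)] $\kappa|K_+$ is a multiple of $\hat\phi$;
\item[\rm(3)] $\kappa|H_x=\rho\otimes\omega_0\otimes\cdots\otimes\omega_{d-1}$.
\end{itemize}
In fact, {\rm(2)} and {\rm(3)} suffice to characterize $\kappa$. The representation
$\pi(\rho)=\ind_K^G\kappa$ is irreducible and supercuspidal, and its isomorphism
class is canonically attached to $\rho$. Each supercuspidal representation
constructed in \cite{Yu} is isomorphic to some $\pi(\rho)$.
\end{theorem}

\begin{proof}
Lemma \ref{exist} constructs a representation satisfying (2) and (3). Lemma
\ref{unique} shows that it is irreducible, satisfies (1), and is unique. Since $K$,
$\hat\phi$ and the $\omega_i$ depend only on $\rho$, so does the class of $\kappa$.
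Lemma \ref{irred} and Mackey's criterion (F5) show that $\pi(\rho)$ is irreducible
and supercuspidal. The last assertion is Lemma \ref{Yulemma}.
\end{proof}

\begin{remark}
In \cite{Hak}, condition (1) says that the support lies in $H_xK_+$. This has to be
understood up to conjugacy, as in the result of Howe from which it is deduced there.
For example, let $\bH$ be an unramified elliptic torus in ${\rm GL}_2$, let $r_0=2$,
and let $h\in H$ fix no nonzero vector of $W_0$. Conjugation by $\omega_0(h)$
permutes the basis $\{\tau_0(w)\}$ of ${\rm End}(V_0)$ with one fixed point, so
$\tr\omega_0(h)\ne0$. Thus (3) forces $\tr\kappa(h)\neq0$. But the conjugates of $h$
by elements of $J^1-J^1_+$ lie outside $H_xK_+$.
\end{remark}

\section{Technical details}\label{sec:details}

\subsection{Standard facts}\label{sec:facts}

Facts (F1)--(F3) apply to any tamely ramified reductive group $\bG$, any twisted
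Levi subgroup $\bG'$, and any point $x$ in the building of $\bG'$. Depths may be
real or of the form $t+$. We write $\g=\g'\oplus\m$, where $\m$ is spanned over $E$
by the root spaces outside $\g'$. We regard $\g'^*$, $\m^*$ and $\ft^*$ as subspaces
of $\g^*$, using extension by zero. The lattice $\g^*_{x,t}$ consists of the linear
forms that map $\g_{x,(-t)+}$ into $\mathfrak{P}_F$.

\noindent{\bf(F1)} \cite[\S3.1]{Kal}. An exact sequence
$1\to{\bf A}\to{\bf B}\to{\bf C}\to1$ of tame tori gives exact sequences
$1\to A_t\to B_t\to C_t\to1$ for $t>0$. In particular, if $\bD=\bG/\bG_\der$, then
$G_{x,t}$ and $T_t$ both have image $D_t$ in $D$. Hence $G_{x,t}=T_t\,G_{\der,x,t}$.

\noindent{\bf(F2)} \cite[\S\S6.4, 7.1]{BT}, \cite[\S\S1--2]{Yu}. Let $0<b\le a\le2b$,
and let $\bT'$ be any $E$-split maximal torus of $\bG'$ whose apartment contains $x$.
Consider the product, in any order, of $\bT'(E)_a$, the groups $\bU_\alpha(E)_{x,a}$
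for the roots $\alpha$ of $\bG'$, and the groups $\bU_\alpha(E)_{x,b}$ for the other
roots. This product is a group, it is independent of $\bT'$, and it is normalized by
the stabilizer $G'_x$. Its group of $F$-points is $(G',G)_{x,(a,b)}$. Its intersection
with a Levi subgroup or unipotent radical normalized by $\bT'$ is the product of the
factors lying in that subgroup. The stabilizer of $x$ in such a unipotent radical is
the product of the corresponding $\bU_\alpha(E)_{x,0}$.

\noindent{\bf(F3)} \cite[\S1]{Adl}, \cite[\S\S1--2]{Yu}. For $0<b\le a\le2b$ there is
a Moy--Prasad isomorphism $G_{x,b}/G_{x,a}\cong\g_{x,b}/\g_{x,a}$. It is compatible
with conjugation, tame base change, twisted Levi subgroups, subtori, root groups, and
$\bG\to\bG/\bG_\der$. One has $[G_{x,b},G_{x,c}]\subset G_{x,b+c}$, and on graded
pieces the commutator corresponds to the bracket. If $k\in G_{x,t}$ corresponds to
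$Y\in\g_{x,t}$ modulo depth $t+$, and $Z\in\g^*_{x,u}$, then
$$kZ\equiv Z+\ad^*(Y)Z\pmod{\g^*_{x,(t+u)+}}.$$
Finally, if $y$ is a second point and $Y\in\g_{x,b}\cap\g_{y,b}$, then a single
$k\in G_{x,b}\cap G_{y,b}$ corresponds to $Y$ at both points. (Put $x$ and $y$ in the
apartment of one tame maximal $F$-torus. Apply its mock exponential, which is the same
map at both points. The result can be made rational because
$\bG(E')_{x,a}\cap\bG(E')_{y,a}$ has trivial Galois $H^1$ for a tame splitting field
$E'$ \cite[\S2]{Yu}.)

\noindent{\bf(F4)} \cite[\S2]{Ger}. Let $\mathscr{L}\subset W_i$ be Lagrangian. The
vectors fixed by $\tau_i(\mathscr{L})$ form a line $\mathbb{C}v_0$, and the vectors
$\tau_i(w)v_0$ span $V_i$. In the Weil representation, the stabilizer of $\mathscr{L}$
acts on $v_0$ by a quadratic character. This is the Schr\"odinger model. When $p=3$
and $\dim W_i=2$, the last property singles out the Weil representation among the
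three extensions of $\tau_i$.

\noindent{\bf(F5)} \cite[\S2.1]{HM}. Let $\kappa$ be an irreducible representation of
an open subgroup $K$ that contains the center and is compact modulo it. If every $g$
with ${\rm Hom}_{K\cap gKg^{-1}}({}^g\kappa,\kappa)\ne0$ lies in $K$, then
$\ind_K^G\kappa$ is irreducible and supercuspidal. We also use that the proper Jacquet
modules of a supercuspidal representation vanish.

\subsection{Factoring $\phi$}\label{sec:factor}

Put $\bD^i=\bG^i/\bG^i_\der=\bT/\bT^{i-1}$ for $0\le i\le d$.

\begin{lemma}\label{factor}
There are quasicharacters $\phi_i$ of $D^i$, trivial on $D^i_{r_i+}$ when $i<d$, such
that $\phi=\phi_0\cdots\phi_d$ on $H_{x,0+}$.
\end{lemma}

\begin{proof}
Write $\chi_i=\prod_{l>i}\phi_l$. We choose $\phi_d,\dots,\phi_0$ in turn so that
$\phi=\chi_i$ on $T_{r_i+}$ for $-1\le i<d$. Suppose $\chi_i$ has been defined. It is
trivial on $T^{i-1}$, so by \eqref{eq:triv} and (F1) the restriction of
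$\phi\chi_i^{-1}$ to $T_{r_{i-1}+}$ descends to $D^i_{r_{i-1}+}$. Let $\phi_i$ be any
extension to $D^i$. If $i<d$, it is trivial on $D^i_{r_i+}$ because $\phi=\chi_i$ on
$T_{r_i+}$. At the end, $\phi=\chi_{-1}$ on $T_{0+}$, and hence on
$H_{x,0+}=T_{0+}H_{\der,x,0+}$.
\end{proof}

We keep the notation $\chi_i$. For $0\le i<d$, it is a quasicharacter of $G^{i+1}$
that is trivial on $G^{i+1}_\der$.

From here to the end of \S\ref{sec:Heis} we fix $i<d$. We write $\bG'$ and $\bG$ for
$\bG^i$ and $\bG^{i+1}$, and we drop the indices from $r_i$, $s_i$, $J^{i+1}$, $W_i$,
and so on. The groups over $E$ given by (F2) are denoted $J(E)$ and $J_+(E)$. By (F3),
$$G_{x,s}=JG'_{x,s},\qquad J_+=G'_{x,r}J_{++},\qquad W\cong\m_{x,s}/\m_{x,s+}.$$

Choose a linear form on ${\rm Lie}(D^i)$ that represents $\phi_i$ on $D^i_r$, and pull
it back to $X\in\g'^*_{x,-r}$. Then $X$ is $\bG'$-invariant, so it vanishes on the root
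spaces of every maximal torus of $\bG'$. Since $\phi=\phi_i$ on $T^i_r$, condition
{\bf GE2} applies to $X$. If $\alpha\in\Phi^{i+1}-\Phi^i$, the reflection in $\alpha$ is
not in $W(\Phi^i)$. It moves $X$ by $-X(H_\alpha)\,d\alpha$, where
$H_\alpha=d\check\alpha(1)$. This forces Yu's other condition:

\noindent{\bf GE1.} $v_F(X(H_\alpha))=-r$ for all $\alpha\in\Phi^{i+1}-\Phi^i$.

Looking at one root space at a time over $E$, and then taking Galois invariants, we
obtain a bijection
\begin{equation}\label{eq:ad}
\m_{x,t}\longrightarrow\m^*_{x,t-r},\qquad Y\mapsto\ad^*(Y)X,
\end{equation}
for every $t$.

Extend $\psi$ to a character of $E$ trivial on $\mathfrak{P}_E$. Define
$\zeta=\zeta_i:J_+(E)\to\mu_p$ by $\zeta(k)=\psi(X(Y))$, where $k$ corresponds to $Y$
in $\bG(E)_{x,s+}/\bG(E)_{x,r+}$. This character is $G'_x$-invariant, equals $\phi_i$ on
$G'_{x,r}$, and is trivial on $J_{++}$. It is also trivial on the root group factors of
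$J_+(E)$, for any $\bT'$ as in (F2). By (F3), it is invariant under $J(E)$, and
$$\langle u,v\rangle=\zeta([u,v])$$
is an alternating form on $J(E)/J_+(E)$. On $W$ this form is $\psi(X([Y,Y']))$, which is
nondegenerate by \eqref{eq:ad}. We use it to define $\mathscr{H}$, $\tau$ and $\omega$,
so that $\omega$ is a representation of all of $G'_x$. Lemma \ref{exist} will show that
it is the form of \S\ref{sec:construction}.

\subsection{Intertwining $\zeta$}

\begin{lemma}\label{descent}
If $g\in G$ and $\zeta(k)=\zeta(g^{-1}kg)$ for all $k\in J_+\cap gJ_+g^{-1}$, then
$g\in JG'J$.
\end{lemma}

\begin{proof}
The group $J_+$ corresponds to the lattice $\mathfrak{j}=\g'_{x,r}\oplus\m_{x,s+}$,
whose dual lattice is $\Lambda=\g'^*_{x,(-r)+}\oplus\m^*_{x,-s}$. Apply the last part of
(F3) to $x$ and $gx$. It shows that $\psi\circ X$ and $\psi\circ gX$ agree on
$\mathfrak{j}\cap g\mathfrak{j}$, so $X-gX\in\Lambda+g\Lambda$. Thus the open set
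$(X+\Lambda)\cap g(X+\Lambda)$ is nonempty, and it contains a regular semisimple element
$Z$. (As $F$ has characteristic zero, an invariant form identifies $\g^*$ with $\g$.)

The group $G_{x,s}$ preserves $X+\Lambda$, since it moves elements of $\g^*_{x,-r}$ by
elements of $\g^*_{x,-s}\subset\Lambda$. In the compact orbit $G_{x,s}Z$, choose $Z_1$
whose component $Z_1''$ in $\m^*$ has the greatest depth. Suppose this depth is finite,
say $t-r$ with $t\ge s$. By \eqref{eq:ad} there is $Y\in\m_{x,t}$ with
$\ad^*(Y)X=-Z_1''$. By (F3), an element of $G_{x,t}$ corresponding to $Y$ increases the
depth, which is impossible. So $Z_1\in X+\g'^*_{x,(-r)+}$. In the same way, $g^{-1}Z$ is
$G_{x,s}$-conjugate to some $Z_2\in X+\g'^*_{x,(-r)+}$. As $G_{x,s}G'G_{x,s}=JG'J$, we may
assume that $gZ_2=Z_1$, and it suffices to prove that $g\in G'$.

Over a finite extension $E'$ of $E$, write $Z_1=aY_1$ with $a\in\bG'(E')$ and
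$Y_1\in\ft^*(E')$. The Iwasawa decomposition \cite[\S7.3]{BT} gives $a=kun$ in $\bG'(E')$.
Here $k\in\bG'(E')_{x,0}$, the element $n$ normalizes $\bT$, and $u$ is a unipotent element
of a Borel subgroup containing $\bT$. Replacing $Y_1$ by $nY_1$, we may take $n=1$. Then
$Y_1$ is the restriction to $\ft$ of
$$uY_1=k^{-1}Z_1\in X+\g'^*(E')_{x,(-r)+},$$
so $Y_1\in X+\ft^*(E')_{(-r)+}$. Enlarging $E'$, we find that $Z_2$ is likewise
$\bG'(E')$-conjugate to some $Y_2\in X+\ft^*(E')_{(-r)+}$.

Therefore some element of $\bG'(E')\,g\,\bG'(E')$ carries $Y_2$ to $Y_1$. It normalizes
$\bT$, which is the connected centralizer of both. Its image in the Weyl group fixes $X$
modulo $\ft^*(E')_{(-r)+}$. By {\bf GE2} this element lies in $\bG'(E')$, and hence so
does $g$.
\end{proof}

\subsection{Heisenberg groups and unipotent radicals}\label{sec:Heis}

Let $\bU^\pm$ be the unipotent radicals of two opposite parabolic $E$-subgroups with Levi
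factor $\bG'$, and put $Q^\pm=J(E)\cap\bU^\pm(E)$. By (F2), $J(E)=Q^-J_+(E)Q^+$, and the
images of $Q^-$ and $Q^+$ in $J(E)/J_+(E)$ are complementary. They are isotropic, because
$\zeta$ is trivial on $Q^\pm\cap J_+(E)$. Define
\begin{equation}\label{eq:c}
c(azb)=\zeta(z)\langle a,b\rangle^{1/2}\qquad(a\in Q^-,\ z\in J_+(E),\ b\in Q^+).
\end{equation}
Changing the decomposition changes $a$ and $b$ only by elements of $Q^\pm\cap J_+(E)$, so
$c$ is well defined. Write $\bar j$ for the image in $W$ of $j\in J$.

\begin{lemma}\label{special}
The map $\nu(j)=(\bar j,c(j))$ is a $G'_x$-equivariant homomorphism $J\to\mathscr{H}$, and
$c=\zeta$ on $J_+$.
\end{lemma}

\begin{proof}
Every ingredient of \eqref{eq:c} is $G'_x$-invariant, and the last assertion is clear. If
$j=azb$ and $j'=a'z'b'$, then $jj'=aa'z''bb'$ with
$\zeta(z'')=\zeta(z)\zeta(z')\langle b,a'\rangle$. Therefore
$$\frac{c(jj')}{c(j)c(j')}
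=\langle b,a'\rangle\langle a,b'\rangle^{1/2}\langle a',b\rangle^{1/2}
=\langle j,j'\rangle^{1/2}.\qedhere$$
\end{proof}

Now let $\bS$ be a maximal $F$-split torus of $\bH$ whose apartment contains $x$, and let
$\lambda\in X_*(\bS)\otimes\mathbb{R}$. Let $\bP=\bM\bN$ be the parabolic subgroup defined by
$\lambda$, so that the roots of $\bN$ are those positive on $\lambda$. Let $\overline\bN$ be
the opposite unipotent radical. When applying (F2) to these groups, we use an $E$-split
maximal torus $\bT'\supset\bS$ of $\bH$ whose apartment contains that of $\bS$. This gives
$$J=(J\cap\overline N)(J\cap M)(J\cap N),$$
first over $E$, and then over $F$ because the factors are unique.

\begin{lemma}\label{fixed}
A vector fixed by $\tau(\nu(J\cap N))$ is fixed by $\omega(H_x\cap N)$.
\end{lemma}

\begin{proof}
By (F2), $\zeta$ is trivial on $\bN(E)\cap J_+(E)$. Also, each element of $J\cap N$ has a
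decomposition $azb$ as in \eqref{eq:c} with all factors in $\bN(E)$. Then $z$ and $[a,b]$
lie in $\bN(E)\cap J_+(E)$, so $c=1$ on $J\cap N$. Thus $\nu(J\cap N)=A\times\{1\}$, where
$A$ is the image of $J\cap N$ in $W$.

Let $\overline A$ and $B$ be the images of $J\cap\overline N$ and $J\cap M$, so that
$W=\overline A+B+A$. Since $[P,N]\subset N$, the space $A$ is orthogonal to $A+B$. Similarly,
$\overline A$ is orthogonal to $\overline A+B$. So $\overline A\cap A^\perp$ is orthogonal to
$W$, and is zero. Hence $A^\perp=A+B$ is the image of $J\cap P$.

Let $u\in H_x\cap N$. Using $[N,P]\subset N$ again, we get $(u-1)A^\perp\subset A$. Choose a
Lagrangian $\mathscr{L}$ with $A\subset\mathscr{L}\subset A^\perp$, and take $v_0$ as in (F4).
Then $u$ preserves $\mathscr{L}$. As $u$ is unipotent, it has $p$-power order on $W$, so
$\omega(u)v_0=v_0$. The group $A$ acts on $\tau(w)v_0$ by the character
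$\langle\,\cdot\,,w\rangle$, so the $A$-fixed vectors are spanned by the $\tau(w)v_0$ with
$w\in A^\perp$. For such $w$ we have $uw=w+a$ with $a\in A$, and
$$\omega(u)\tau(w)v_0=\tau(w+a)v_0=\tau(w)\tau(a)v_0=\tau(w)v_0.\qedhere$$
\end{proof}

\subsection{Existence and uniqueness of $\kappa$}

We now restore the indices, and $\bG$ is again $\bG^d$. For $i<d$, put
$$\kappa_i(gj)=\phi_i(g)\,\omega_i(g)\,\tau_i(\nu_i(j))\qquad(g\in G^i_x,\ j\in J^{i+1}).$$
On $G^i_x\cap J^{i+1}=G^i_{x,r_i}$, both $\phi_i\omega_i$ and $\tau_i\circ\nu_i$ are the scalar
$\zeta_i$. So, by Lemma \ref{special}, $\kappa_i$ is a representation of $G^i_xJ^{i+1}$ that is
trivial on $J^{i+1}_{++}$.

By (F2) and (F3), $G^i_xJ^{i+1}$ normalizes $R_i=(G^i,G)_{x,(r_i+,s_i+)}$ and meets it in
$J^{i+1}_{++}$. We extend $\kappa_i$ trivially over $R_i$. It is then defined on $K$, because
$H_xJ^1\cdots J^i\subset G^i_x$ and $J^{i+2}\cdots J^d\subset R_i$.

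Finally, $\rho_0=\rho\otimes(\phi_0\cdots\phi_d)^{-1}$ is a representation of
$H_x/H_{x,0+}=K/(K\cap G_{x,0+})$. Define
$$\kappa=\rho_0\otimes\kappa_0\otimes\cdots\otimes\kappa_{d-1}\otimes\phi_d,$$
acting on $V=V_\rho\otimes V_0\otimes\cdots\otimes V_{d-1}$. We let operators on one factor
act on $V$ in the obvious way. Since $G^l_{x,0+}$ acts trivially on $W_l$ for every $l$, we
have
\begin{equation}\label{eq:J}
\kappa(j)=\chi_i(j)\,\tau_i(\nu_i(j))\qquad(j\in J^{i+1}).
\end{equation}

\begin{lemma}\label{exist}
We have $K_+=H_{x,0+}J^1_+\cdots J^d_+$. The character $\hat\phi$ exists and equals
$\chi_i\zeta_i$ on $J^{i+1}_+$. In particular, $\hat\phi$ and $\zeta_i$ define the same form
on $W_i$. The representation $\kappa$ satisfies {\rm(2)} and {\rm(3)}.
\end{lemma}

\begin{proof}
By (F1) and (F2), $J^{i+1}_{++}$ and $T_{r_i+}$ have the same image in $D^{i+1}$. Hence
$J^{i+1}_+=G^i_{x,r_i}L^{i+1}_+$. The group $G^i_{x,r_i}$ lies in $J^i_+$ if $i>0$, and in
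$H_{x,0+}$ if $i=0$. The first assertion follows by induction.

Condition (3) holds by construction, and it shows that $H_{x,0+}$ acts by the scalar $\phi$.
By \eqref{eq:J}, $J^{i+1}_+$ acts by the scalar $\chi_i\zeta_i$, which is trivial on
$L^{i+1}_+$. So $K_+$ acts by a character with the defining properties of $\hat\phi$.
\end{proof}

\begin{lemma}\label{unique}
The representation $\kappa$ is irreducible, and $K$ normalizes $K_+$ and $\hat\phi$. Any
representation $\kappa'$ of $K$ that satisfies {\rm(2)} and {\rm(3)} also satisfies {\rm(1)},
and is isomorphic to $\kappa$.
\end{lemma}

\begin{proof}
Put $K_0=H_{x,0+}J^1\cdots J^d$. Let $W$ be the orthogonal sum of the $W_i$, and put
$\tau(w)=\bigotimes_i\tau_i(w_i)$ for $w\in W$. By \eqref{eq:J}, an element
$j=h j_1\cdots j_d$ of $K_0$ acts by a scalar multiple of $\tau(\bar j)$, where
$\bar j=(\bar j_1,\dots,\bar j_d)$. The operators $\tau(w)$ form a basis of
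${\rm End}(\bigotimes V_i)$. So $j\mapsto\bar j$ is a well-defined, $H_x$-equivariant,
surjective homomorphism $K_0\to W$, with kernel $K_+$. Thus $K=H_xK_0$ normalizes $K_+$, and by
(2) it fixes $\hat\phi$. A $K$-stable subspace of $V$ must have the form
$V'\otimes\bigotimes V_i$ with $V'$ stable under $\rho$, so $\kappa$ is irreducible.

Now suppose $\tr\kappa'(k)\ne0$, where $k=hj$ with $h\in H_x$ and $j\in K_0$. Let $n\in K_0$ be
such that $h$ fixes $\bar n$. Then $[k,n]\in K_+$. Since $\kappa(h)$ commutes with $\kappa(n)$,
computing in $\kappa$ gives $\hat\phi([k,n])=\langle\bar j,\bar n\rangle$. By (2),
$$\kappa'(k)=\langle\bar j,\bar n\rangle\,\kappa'(nkn^{-1}).$$
Taking traces, we find that $\bar j$ is orthogonal to the fixed space of $h$. In other words,
$\bar j\in(h^{-1}-1)W$. Conjugating $k$ by any $n\in K_0$ adds $(h^{-1}-1)\bar n$ to $\bar j$,
so $k$ is conjugate to an element of $hK_+$. This proves (1).

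On $H_xK_+$ the character of $\kappa'$ is determined by (2) and (3). So $\kappa'$ has the same
character as the irreducible representation $\kappa$.
\end{proof}

\subsection{Irreducibility of $\pi(\rho)$}

If $g$ intertwines $\kappa$, then any nonzero vector in the image of an intertwining operator
satisfies the hypothesis of the next lemma.

\begin{lemma}\label{irred}
Let $g\in G$. Suppose there is a nonzero $v\in V$ with
$\kappa(k)v=\hat\phi(g^{-1}kg)\,v$ for all $k\in K\cap gK_+g^{-1}$. Then $g\in K$.
\end{lemma}

\begin{proof}
Since $K$ normalizes $K_+$ and $\hat\phi$, the hypothesis depends only on $KgK$. Suppose
$g\in G^{i+1}$. Then $g$ intertwines $\hat\phi|J^{i+1}_+=\chi_i\zeta_i$. As $\chi_i$ is a
quasicharacter of $G^{i+1}$, it follows that $g$ intertwines $\zeta_i|J^{i+1}_+$. By Lemma
\ref{descent}, $KgK$ meets $G^i$. We may therefore assume $g\in H$.

Suppose $y=gx$ is different from $x$. Choose a maximal $F$-split torus $\bS$ of $\bH$ whose
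apartment contains $x$ and $y$, and let $\bN\subset\bG$ be the unipotent radical defined by
$\lambda=y-x$. Then $\bH\cap\bN$ is the unipotent radical of a proper parabolic subgroup of
$\bH$. For each root $\alpha$ of $\bN$ and each $t$, we have
$\bU_\alpha(E)_{x,t}\subset\bU_\alpha(E)_{y,t+}$. Unipotent elements lie in derived groups, so
(F2) gives
$$H_x\cap N\subset gH_{\der,x,0+}\,g^{-1},\qquad J^{i+1}\cap N\subset gL^{i+1}_+g^{-1}.$$
By its definition, $\hat\phi$ is trivial on $H_{\der,x,0+}$ and on $L^{i+1}_+$. Hence $v$ is
fixed by $H_x\cap N$ and by every $J^{i+1}\cap N$.

By \eqref{eq:J}, $J^{i+1}\cap N$ acts through $\tau_i\circ\nu_i$. Lemma \ref{fixed} then shows
that each $\omega_i(H_x\cap N)$ fixes $v$. By (3), $\rho(H_x\cap N)$ fixes $v$ as well. So
$V_\rho$ has a nonzero vector fixed by the compact group $H_x\cap N$, and hence a nonzero
invariant linear form $\ell$. Now
$$f\mapsto\int_{H\cap N}\ell(f(n))\,dn$$
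is an $(H\cap N)$-invariant linear form on $\ind_{H_x}^H\rho$. It is nonzero on the functions
supported in $H_x$. This contradicts the supercuspidality in (P1). So $gx=x$ and $g\in H_x$.
\end{proof}

\subsection{$z$-extensions}\label{sec:zext}

Suppose the construction has been carried out on a $z$-extension $\bG^\sharp$, using the pullback
of $\rho$. The kernel of the surjection $G^\sharp\to G$ is central and lies in $H^\sharp_x$. By (3)
it acts trivially, so $\pi(\rho)$ is a representation of $G$.

This representation does not depend on $\bG^\sharp$. Two $z$-extensions are dominated by their fiber
product over $\bG$. Each projection is an isomorphism on derived groups, and is surjective on
$F$-points and on the groups $H_x$ and $H_{x,0+}$ \cite[\S3.5]{Kal}. The sequences $\vec r$ and
$\vec\bG$ are determined inside the derived group. By (F1), $K$ is generated by $H_x$ and the groups
$J^{i+1}\cap G^{i+1}_\der$. So $K$ pulls back to $K$, conditions (2) and (3) are preserved by pullback,
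and Lemma \ref{unique} applies.

\section{The connection with Yu's construction}\label{sec:Yu}

A generic cuspidal $G$-datum $\Psi$ \cite[\S\S3, 15]{Yu}, \cite[\S3.1]{HM} provides:
\begin{itemize}
\item twisted Levi subgroups $\bH=\bG^0\subsetneq\cdots\subsetneq\bG^d=\bG$ and a vertex $x$, as in
\S\ref{sec:data};
\item an irreducible representation $\rho_0$ of $H_x/H_{x,0+}$ that induces irreducibly to $H$;
\item quasicharacters $\phi_i$ of $G^i$, whose depths for $i<d$ satisfy $0<r_0<\cdots<r_{d-1}$.
\end{itemize}
For $i<d$, the character $\phi_i$ is represented on $G^i_{x,r_i}$ by a $\bG^i$-invariant linear form
$X_i$ that satisfies {\bf GE1} and {\bf GE2}. Let $\zeta_i$ be the character of $J^{i+1}_+$ defined by
$X_i$, and put
$$\rho=\rho_0\otimes(\phi_0\cdots\phi_d)|H_x.$$
Yu's supercuspidal representation is induced from a representation $\kappa(\Psi)$ of
$H_xJ^1\cdots J^d$. By its definition \cite[\S4]{Yu}, \cite[\S3.4]{HM}, $\kappa(\Psi)$ restricts on
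$H_x$ to $\rho\otimes\omega_0\otimes\cdots\otimes\omega_{d-1}$, where $\omega_i$ is formed using
$\zeta_i$. On $J^{i+1}_+$ it is the scalar $\zeta_i\prod_{l>i}\phi_l$.

Yu's construction commutes with pullback to a $z$-extension \cite[\S3.5]{Kal}, so we may again assume
that $p$ does not divide the order of $\pi_1(\bG_\der)$. Then every quasicharacter of $G^l$ is trivial
on $G^l_{\der,x,0+}$ \cite[Lemma 3.5.1]{Kal}.

\begin{yulemma}\label{Yulemma}
The representation $\rho$ is permissible, and $\kappa(\Psi)\cong\kappa(\rho)$.
\end{yulemma}

\begin{proof}
Conditions (P1)--(P3) hold with $\phi=\phi_0\cdots\phi_d$. On $T^i_{r_i}$ we have $\phi=\phi_i$, since
the earlier factors have smaller depth and the later ones are trivial there. So $\phi$ is trivial on
$T^i_{r_i+}$ and on $T^{i-1}_{r_i}$, and $X_i$ represents it on $T^i_{r_i}$.

Let $\bM$ be a twisted Levi subgroup with $\bH\subset\bM\subset\bG^{i+1}$ such that $\phi$ is trivial on
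$(T\cap M_\der)_{r_i}$. Then $v_F(X_i(H_\alpha))>-r_i$ for every root $\alpha$ of $\bM$, so {\bf GE1}
gives $\bM\subset\bG^i$. In particular, $\phi$ is nontrivial on $T^i_{r_i}$. By descending induction on
$i$, the recursion of \S\ref{sec:recovery} returns Yu's groups $\bG^i$ and depths $r_i$. Condition (P4)
is then Yu's {\bf GE2}.

The scalar $\zeta_i\prod_{l>i}\phi_l$ is trivial on $L^{i+1}_+$, and $H_{x,0+}$ acts by $\phi$. So
$\kappa(\Psi)$ satisfies (2). It follows that $\zeta_i$ and $\hat\phi$ agree on commutators of $J^{i+1}$,
so $\kappa(\Psi)$ also satisfies (3). Now apply Lemma \ref{unique}.
\end{proof}

\end{document}
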